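\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{\mathscr{M}_{\mathcal{R}}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sobolev continuity of the strong maximal operators]
{A short proof of the Sobolev continuity of the multilinear strong
maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{R}$ be the family of axis-parallel rectangles in $\R^d$,
and consider the multilinear strong maximal operator
$$
\MR(\vec f)(x)=\sup_{x\in R\in\mathcal{R}}\ \prod_{i=1}^m
\frac1{|R|}\int_R|f_i(y)|\,dy .
$$
Liu, Xue and Yabuta proved that $\MR$ is bounded and continuous from
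$W^{1,p_1}(\R^d)\times\cdots\times W^{1,p_m}(\R^d)$ to $W^{1,p}(\R^d)$
when $1<p_1,\ldots,p_m,p<\infty$ and $1/p=\sum_{i=1}^m1/p_i$, with a
pointwise estimate for the gradient. We give a short proof of this
theorem which treats all $d$ and $m$ at once and also covers $p=1$.
The derivative of the maximal function is trapped between two
difference quotients of a convex function, and these depend
continuously on $\vec f$. No maximizing rectangles are needed. The
argument also shows that every bounded, homogeneous, sublinear operator
commuting with translations is continuous on Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hardy-Littlewood maximal functions}
For $1\le p\le\infty$, we write $W^{1,p}(\R^d)$ for the space of
real-valued $f\in L^p(\R^d)$ whose weak derivatives $D_1f,\ldots,D_df$
lie in $L^p(\R^d)$, normed by $\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p$.
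In 1997, Kinnunen \cite{Ki} proved that the Hardy-Littlewood maximal
operator $\mathcal{M}$ is bounded on this space when $p>1$, and that
$|D_l\mathcal{M}f|\le\mathcal{M}(D_lf)$ a.e. By means of difference
quotients, Haj{\l}asz and Onninen \cite{HO} extended the boundedness,
for $1<p<\infty$, to all sublinear operators that are bounded on
$L^p(\R^d)$ and commute with translations.

Continuity does not follow from these bounds, because
$|\nabla\mathcal{M}f-\nabla\mathcal{M}g|$ is not pointwise controlled
by $\mathcal{M}(|\nabla f-\nabla g|)$. The question was raised in
\cite{HO} and answered by Luiro \cite{Lu}. His proof attaches to each
point the set of radii at which the supremum is reached. It shows that
these sets are stable in measure, expresses $\nabla\mathcal{M}f$ through
them, and then compares averages over nearby radii. Carneiro and Moreira
\cite{CM} carried this scheme over to a bilinear operator. See
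\cite{HLX} for local multilinear operators, and \cite{Ca} for a survey
which includes the rather different theory on $W^{1,1}(\R^d)$.

\subsection{Multilinear strong maximal operators}
Let $\mathcal{R}$ consist of the bounded open rectangles in $\R^d$ whose
sides are parallel to the axes. For locally integrable $f_1,\ldots,f_m$
and $\vec f=(f_1,\ldots,f_m)$, Grafakos, Liu, P\'erez and Torres
\cite{GLPT} defined
$$
\MR(\vec f)(x)=\sup_{x\in R\in\mathcal{R}}\ \prod_{i=1}^m
\frac1{|R|}\int_R|f_i(y)|\,dy .
$$
The case $m=1$ is the strong maximal operator
$\mathcal{M}_{\mathcal{R}}$ of Jessen, Marcinkiewicz and Zygmund
\cite{JMZ}. It is dominated by the composition of the one-dimensional
uncentered maximal operators in the $d$ variables, so it is bounded on
$L^r(\R^d)$ for $r>1$. Since
$\MR(\vec f)\le\prod_i\mathcal{M}_{\mathcal{R}}f_i$, H\"older's
inequality gives
\begin{equation}\label{Lp}
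\|\MR(\vec f)\|_p\lesssim_{d,p_1,\ldots,p_m}\prod_{i=1}^m\|f_i\|_{p_i},
\qquad 1<p_i\le\infty,\quad \frac1p=\sum_{i=1}^m\frac1{p_i}.
\end{equation}
This classical estimate is the only fact about maximal functions that
we shall use.

The boundedness and continuity of $\MR$ on Sobolev spaces were
established by Liu, Xue and Yabuta \cite[Theorem 1.1]{LXY}. Their proof
of continuity, which is written out for $d=2$, follows Luiro's scheme.
The scheme is much harder to carry out for rectangles, since a maximizing
sequence may collapse in some directions and not in others. It requires
three sets of best radii, four formulas for the derivative, and a study
of the averages near degenerate rectangles
\cite[Sections 2 and 7]{LXY}. Our purpose is to show that none of this
is needed.

\subsection{Main results}
The first result is \cite[Theorem 1.1]{LXY}, with the endpoint $p=1$
added.

\begin{theorem}[\textbf{Properties on Sobolev spaces}]\label{thm1}
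Let $d,m\ge1$, $1<p_1,\ldots,p_m<\infty$ and
$1/p=\sum_{i=1}^m1/p_i\le1$. Then
$$
\MR:W^{1,p_1}(\R^d)\times\cdots\times W^{1,p_m}(\R^d)
\longrightarrow W^{1,p}(\R^d)
$$
is bounded and continuous. For $\vec f$ in this product and
$1\le l\le d$, we have
\begin{equation}\label{pointwise}
|D_l\MR(\vec f)|\le\sum_{\mu=1}^m\MR(\vec f^{\,l}_\mu)\quad\text{a.e.},
\end{equation}
where
$\vec f^{\,l}_\mu=(f_1,\ldots,f_{\mu-1},D_lf_\mu,f_{\mu+1},\ldots,f_m)$.
\end{theorem}

The idea is easiest to see when $m=1$. To first order, translating $f$
by $te_l$ is the same as adding $tD_lf$. Hence
$D_l\mathcal{M}_{\mathcal{R}}f$ is the derivative at $t=0$ of
$t\mapsto\mathcal{M}_{\mathcal{R}}(f+tD_lf)$. This function is convex,
so for $t>0$,
$$
\frac{\mathcal{M}_{\mathcal{R}}f-\mathcal{M}_{\mathcal{R}}(f-tD_lf)}{t}
\le D_l\mathcal{M}_{\mathcal{R}}f\le
\frac{\mathcal{M}_{\mathcal{R}}(f+tD_lf)-\mathcal{M}_{\mathcal{R}}f}{t}.
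$$
For fixed $t$, both bounds are continuous maps from $W^{1,p}$ to $L^p$.
For fixed $f$, the gap between them tends to zero with $t$. These two
facts give the continuity. They also give the following companion to
\cite[Theorem 1]{HO}, in which we add homogeneity to the hypotheses.

\begin{theorem}[\textbf{Properties of sublinear operators}]\label{thm2}
Let $1\le r,p<\infty$, and let $A:L^r(\R^d)\to L^p(\R^d)$ commute with
translations. Suppose that $\|Af\|_p\le C\|f\|_r$ and that
$$
A(f+g)\le Af+Ag,\qquad A(\lambda f)=|\lambda|Af\qquad\text{a.e.}
$$
for all $f,g\in L^r(\R^d)$ and $\lambda\in\R$. Then $A$ is bounded and
continuous from $W^{1,r}(\R^d)$ to $W^{1,p}(\R^d)$, and
$|D_lAf|\le A(D_lf)$ a.e.
\end{theorem}

Taking $A=\mathcal{M}$ recovers Luiro's theorem.

A remark in \cite{LXY} extends Theorem \ref{thm1} to $p=\infty$. The
next statement makes precise which assertions survive there.

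\begin{proposition}[\textbf{The case $p=\infty$}]\label{prop3}
For all $d,m\ge1$, the operator $\MR$ is bounded from
$W^{1,\infty}(\R^d)^m$ to $W^{1,\infty}(\R^d)$ and satisfies
\eqref{pointwise}, but it is not continuous between these spaces.
\end{proposition}

\begin{remark}
The ingredients of the proof have the following sources.
\begin{enumerate}
\item[(i)] Combining translation invariance with difference quotients
goes back to \cite{HO}, and the telescoping identity \eqref{tele} is
the standard one, used also in \cite{LXY}.
\item[(ii)] Trapping a derivative between monotone difference quotients
is the classical way to prove that derivatives of convex functions pass
to the limit; see \cite[Sections 24--25]{Ro}. Differentiation of a
supremum by its first order variation is the subject of Danskin's
theorem \cite{Da}.
\item[(iii)] The closest abstract work that we know is due to Arendt
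and Kreuter \cite{AK}. They prove a chain rule for convex Lipschitz maps
on Sobolev spaces with values in a Banach space $E$, in which the two
one-sided derivatives agree a.e. Step 1 below is an analogue of that
rule. They also prove that $u\mapsto\|u\|_E$ is continuous from
$W^{1,p}(\Omega,E)$ to $W^{1,p}(\Omega)$.
\end{enumerate}
No result from (i)--(iii) is assumed below. To our knowledge, this
convexity argument has not previously been applied to the continuity of
maximal operators.
\end{remark}

Section \ref{S2} contains the complete proof of Theorem \ref{thm1}.
Theorem \ref{thm2} and Proposition \ref{prop3} are proved in Sections
\ref{S3} and \ref{S4}, and play no part in it. The other results of
\cite{LXY}, such as those on Besov and Triebel-Lizorkin spaces and on
discrete operators, are not considered here.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and
$a\lesssim_\vartheta b$ if $a\le Cb$ with $C$ depending on $\vartheta$
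alone. Given a direction $e_l$ and $t\ne0$, we put
$$
\tau_tf(x)=f(x+te_l),\qquad \delta_tf=\frac{\tau_tf-f}{t}.
$$
If $f\in W^{1,r}(\R^d)$ and $1\le r<\infty$, then
$\delta_tf=\int_0^1\tau_{st}D_lf\,ds$. Since translation is continuous
in $L^r(\R^d)$, it follows that
\begin{equation}\label{dq}
\tau_tf\to f\quad\text{and}\quad\delta_tf\to D_lf
\quad\text{in }L^r(\R^d)\text{ as }t\to0 .
\end{equation}

\section{Properties on Sobolev spaces}\label{S2}

\subsection{Preliminary lemmas}
Fix exponents as in Theorem \ref{thm1} and an index $1\le l\le d$. Put
$$
X=L^{p_1}(\R^d)\times\cdots\times L^{p_m}(\R^d),\qquad
W=W^{1,p_1}(\R^d)\times\cdots\times W^{1,p_m}(\R^d).
$$
We first remove the absolute values from $\MR$. Let $\alpha$ range over
all tuples $(R,\sigma_1,\ldots,\sigma_m)$, where $0\in R\in\mathcal{R}$
and each $\sigma_i:R\to[-1,1]$ is measurable. Define
$$
T_\alpha(\vec f)(x)=\prod_{i=1}^m\frac1{|R|}
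\int_R\sigma_i(y)f_i(x+y)\,dy .
$$
Each $T_\alpha$ is $m$-linear and commutes with translations. The choice
$\sigma_i(y)=\sgn f_i(x+y)$ shows that, at every $x$,
\begin{equation}\label{lin}
\MR(\vec f)(x)=\sup_\alpha T_\alpha(\vec f)(x)
=\sup_\alpha|T_\alpha(\vec f)(x)| .
\end{equation}
The functions $T_\alpha(\vec f)$ are continuous, so all the suprema over
$\alpha$ below are lower semicontinuous, and hence measurable. We shall
repeatedly use the inequality
\begin{equation}\label{sup}
\big|\sup_\alpha a_\alpha-\sup_\alpha b_\alpha\big|
\le\sup_\alpha|a_\alpha-b_\alpha|
\end{equation}
for bounded families of real numbers.

\begin{lemma}\label{l1}
Let $\rho(\vec g,\vec f)=\sup_\alpha|T_\alpha(\vec g)-T_\alpha(\vec f)|$.
If $\vec g\to\vec f$ in $X$, then $\|\rho(\vec g,\vec f)\|_p\to0$.
\end{lemma}

\begin{proof}
By multilinearity,
\begin{equation}\label{tele}
T_\alpha(\vec g)-T_\alpha(\vec f)=\sum_{\mu=1}^m
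T_\alpha(f_1,\ldots,f_{\mu-1},g_\mu-f_\mu,g_{\mu+1},\ldots,g_m).
\end{equation}
Thus \eqref{lin} and \eqref{Lp} give
$$
\|\rho(\vec g,\vec f)\|_p\lesssim_{d,p_1,\ldots,p_m}
\sum_{\mu=1}^m\|g_\mu-f_\mu\|_{p_\mu}
\prod_{i<\mu}\|f_i\|_{p_i}\prod_{i>\mu}\|g_i\|_{p_i}
\longrightarrow0 .\qedhere
$$
\end{proof}

For $\vec f\in W$, set
$$
V_\alpha(\vec f)=\sum_{\mu=1}^mT_\alpha(\vec f^{\,l}_\mu),\qquad
G(\vec f)=\sum_{\mu=1}^m\MR(\vec f^{\,l}_\mu).
$$
Then $|V_\alpha(\vec f)|\le G(\vec f)$. By \eqref{Lp}, both
$\MR(\vec f)$ and $G(\vec f)$ belong to $L^p(\R^d)$, so they are finite
a.e. At the points where they are finite, define for $t\ne0$
$$
Q_t(\vec f)=\frac1t\Big(
\sup_\alpha\big[T_\alpha(\vec f)+tV_\alpha(\vec f)\big]
-\MR(\vec f)\Big).
$$

\begin{lemma}\label{l2}
Let $\vec f\in W$.
\begin{enumerate}
\item[{\rm(i)}] For a.e.\ $x$, the function $t\mapsto Q_t(\vec f)(x)$ is
nondecreasing on $\R\setminus\{0\}$, and
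$|Q_t(\vec f)(x)|\le G(\vec f)(x)$.
\item[{\rm(ii)}] $\|\delta_t\MR(\vec f)-Q_t(\vec f)\|_p\to0$ as $t\to0$.
\item[{\rm(iii)}] For each fixed $t\ne0$, the map $Q_t:W\to L^p(\R^d)$
is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function
$\Phi(t)=\sup_\alpha[T_\alpha(\vec f)(x)+tV_\alpha(\vec f)(x)]$ is a
supremum of affine functions with slopes at most $G(\vec f)(x)$ in
absolute value. Hence it is convex and $G(\vec f)(x)$-Lipschitz. By
\eqref{lin}, $Q_t(\vec f)(x)=(\Phi(t)-\Phi(0))/t$, and both claims
follow.

(ii) Applying \eqref{tele} with $g_i=\tau_tf_i$ and dividing by $t$, we
get
$$
\delta_tT_\alpha(\vec f)=\sum_{\mu=1}^mT_\alpha(\vec h_{\mu,t}),\qquad
\vec h_{\mu,t}=(f_1,\ldots,f_{\mu-1},\delta_tf_\mu,
\tau_tf_{\mu+1},\ldots,\tau_tf_m).
$$
Since $\tau_t\MR(\vec f)=\sup_\alpha\tau_tT_\alpha(\vec f)$, inequality
\eqref{sup} yields, a.e.,
$$
|\delta_t\MR(\vec f)-Q_t(\vec f)|
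\le\sup_\alpha|\delta_tT_\alpha(\vec f)-V_\alpha(\vec f)|
\le\sum_{\mu=1}^m\rho(\vec h_{\mu,t},\vec f^{\,l}_\mu).
$$
By \eqref{dq}, $\vec h_{\mu,t}\to\vec f^{\,l}_\mu$ in $X$, so Lemma
\ref{l1} applies.

(iii) For $\vec g\in W$, inequality \eqref{sup} gives, a.e.,
$$
|Q_t(\vec g)-Q_t(\vec f)|\le\frac2{|t|}\,\rho(\vec g,\vec f)
+\sum_{\mu=1}^m\rho(\vec g^{\,l}_\mu,\vec f^{\,l}_\mu).
$$
If $\vec g\to\vec f$ in $W$, then $\vec g\to\vec f$ and
$\vec g^{\,l}_\mu\to\vec f^{\,l}_\mu$ in $X$, so Lemma \ref{l1} applies
again.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\vec f\in W$ and $F=\MR(\vec f)$. There are three steps.

\smallskip
{\it Step 1: The derivative.} By Lemma \ref{l2}(i) and dominated
convergence, the limits $Q_\pm=\lim_{t\to0^\pm}Q_t(\vec f)$ exist a.e.\
and in $L^p(\R^d)$. By Lemma \ref{l2}(ii), $\delta_tF\to Q_\pm$ in
$L^p(\R^d)$ as $t\to0^\pm$. For $\varphi\in C_c^\infty(\R^d)$ and either
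sign, it follows that
$$
\int Q_\pm\varphi=\lim_{t\to0^\pm}\int(\delta_tF)\varphi
=-\lim_{t\to0^\pm}\int F\,\delta_{-t}\varphi=-\int F\,D_l\varphi .
$$
Thus the weak derivative $D_lF$ exists and equals both $Q_+$ and $Q_-$.
In view of the monotonicity, we have proved that
\begin{gather}
Q_{-t}(\vec f)\le D_l\MR(\vec f)\le Q_t(\vec f)
\quad\text{a.e., for every }t>0,\label{trap}\\
\lim_{t\to0^+}\|Q_t(\vec f)-Q_{-t}(\vec f)\|_p=0.\label{gap}
\end{gather}

\smallskip
{\it Step 2: The pointwise estimate and the boundedness part.} From
\eqref{trap} and Lemma \ref{l2}(i) we get $|D_lF|\le G(\vec f)$ a.e.,
which is \eqref{pointwise}. As $l$ is arbitrary, \eqref{Lp} gives
$F\in W^{1,p}(\R^d)$ and
$$
\|F\|_{1,p}\lesssim_{d,m,p_1,\ldots,p_m}\prod_{i=1}^m\|f_i\|_{1,p_i}.
$$

\smallskip
{\it Step 3: The continuity part.} Let $\vec f_j\to\vec f$ in $W$ and
$F_j=\MR(\vec f_j)$. Since $|F_j-F|\le\rho(\vec f_j,\vec f)$ a.e., Lemma
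\ref{l1} shows that $F_j\to F$ in $L^p(\R^d)$. Fix $t>0$. Applying
\eqref{trap} to $\vec f_j$ and to $\vec f$, we obtain, a.e.,
$$
Q_{-t}(\vec f_j)-Q_t(\vec f)\le D_lF_j-D_lF
\le Q_t(\vec f_j)-Q_{-t}(\vec f),
$$
and therefore
$$
|D_lF_j-D_lF|\le Q_t(\vec f)-Q_{-t}(\vec f)
+|Q_t(\vec f_j)-Q_t(\vec f)|+|Q_{-t}(\vec f_j)-Q_{-t}(\vec f)| .
$$
By Lemma \ref{l2}(iii),
$$
\limsup_{j\to\infty}\|D_lF_j-D_lF\|_p
\le\|Q_t(\vec f)-Q_{-t}(\vec f)\|_p .
$$
The left side does not depend on $t$, so it vanishes by \eqref{gap}.
This holds for every $l$, and hence $F_j\to F$ in $W^{1,p}(\R^d)$.
\hfill$\Box$

\begin{remark}
The shape of the rectangles entered only through \eqref{Lp}. The same
proof applies to every translation invariant family of bounded open
sets for which \eqref{Lp} holds with the given exponents.
\end{remark}

\section{Properties of sublinear operators}\label{S3}

\begin{proof}[Proof of Theorem \ref{thm2}]
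The hypotheses imply that $A$ is convex and that $|Ag-Af|\le A(g-f)$
a.e. In particular, $A:L^r(\R^d)\to L^p(\R^d)$ is continuous. For
$f\in W^{1,r}(\R^d)$, put
$$
Q_t(f)=\frac{A(f+tD_lf)-Af}{t},\qquad t\in\mathbb{Q}\setminus\{0\}.
$$
We take $t$ rational so that one null set serves for all $t$. By
convexity, $Q_t(f)$ is a.e.\ nondecreasing in $t$. Moreover, for
$g\in W^{1,r}(\R^d)$ we have, a.e.,
\begin{align*}
|Q_t(f)|&\le A(D_lf),\\
|\delta_tAf-Q_t(f)|&\le A(\delta_tf-D_lf),\\
|Q_t(g)-Q_t(f)|&\le\frac2{|t|}A(g-f)+A(D_lg-D_lf),
\end{align*}
where the second line uses $\tau_tAf=A(f+t\delta_tf)$. Together with
\eqref{dq} and the bound for $A$, these give the three assertions of
Lemma \ref{l2}, with $A(D_lf)$ in place of $G(\vec f)$. Steps 1--3 above
now apply with $t$ rational.
\end{proof}

\section{The case $p=\infty$}\label{S4}

\begin{proof}[Proof of Proposition \ref{prop3}]
Let $\vec f\in W^{1,\infty}(\R^d)^m$ and $F=\MR(\vec f)$, and keep the
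notation of Section \ref{S2}. Each $T_\alpha(\vec f)$ is of class $C^1$,
with $D_lT_\alpha(\vec f)=V_\alpha(\vec f)$. By \eqref{lin} and
\eqref{sup},
$$
|F(x+te_l)-F(x)|\le\int_0^tG(\vec f)(x+se_l)\,ds,
\qquad x\in\R^d,\ t>0 .
$$
At every point we have $F\le\prod_i\|f_i\|_\infty$ and
$G(\vec f)\le m\prod_i\|f_i\|_{1,\infty}$. This proves the boundedness.
Lebesgue's differentiation theorem on the lines parallel to $e_l$ then
gives \eqref{pointwise}.

To disprove continuity, take a nonzero even function
$0\le\phi\in C_c^\infty((-2,2))$ which vanishes on $[-1,1]$. Let
$f_1(x)=\phi(x_1)$ and $f_2=\cdots=f_m=1$. Then $F(x)=h(x_1)$, where $h$
is the one-dimensional uncentered maximal function of $\phi$. The
function $h$ is even and Lipschitz. Splitting intervals at the origin,
we see that
$$
0<h(0)\le\sup_{1<b\le2}\frac1b\int_0^b\phi .
$$
For $0<s<1<b\le2$,
$$
h(s)\ge\frac1{b-s}\int_s^b\phi=\frac b{b-s}\cdot\frac1b\int_0^b\phi
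\ge\Big(1+\frac s2\Big)\frac1b\int_0^b\phi .
$$
Hence $h(s)\ge(1+|s|/2)h(0)$ for $|s|<1$, and $h$ is not differentiable
at $0$.

Now take $l=1$. As $t\to0$, we have $\tau_tf_i\to f_i$ in
$W^{1,\infty}(\R^d)$ for every $i$. Continuity of $\MR$ at $\vec f$
would give $\|h'(\cdot+t)-h'\|_\infty\to0$. The mollifications of $h'$
would then converge uniformly, which would force $h\in C^1(\R)$. This is
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} W. Arendt and M. Kreuter,
\emph{Mapping theorems for Sobolev spaces of vector-valued functions},
Studia Math. \textbf{240} (2018), 275--299; arXiv:1611.06161.

\bibitem{Ca} E. Carneiro,
\emph{Regularity of maximal operators: recent progress and some open
problems}, arXiv:1912.04625.

\bibitem{CM} E. Carneiro and D. Moreira,
\emph{On the regularity of maximal operators},
Proc. Amer. Math. Soc. \textbf{136} (2008), 4395--4404.

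\bibitem{Da} J. M. Danskin,
\emph{The theory of max-min, with applications},
SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{GLPT} L. Grafakos, L. Liu, C. P\'erez and R. H. Torres,
\emph{The multilinear strong maximal function},
J. Geom. Anal. \textbf{21} (2011), 118--149.

\bibitem{HO} P. Haj{\l}asz and J. Onninen,
\emph{On boundedness of maximal functions in Sobolev spaces},
Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 167--176.

\bibitem{HLX} J. Hart, F. Liu and Q. Xue,
\emph{Regularity and continuity of local multilinear maximal type
operator}, arXiv:1806.06627.

\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund,
\emph{Note on the differentiability of multiple integrals},
Fund. Math. \textbf{25} (1935), 217--234.

\bibitem{Ki} J. Kinnunen,
\emph{The Hardy-Littlewood maximal function of a Sobolev function},
Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{LXY} F. Liu, Q. Xue and K. Yabuta,
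\emph{Regularity and continuity of the multilinear strong maximal
operators}, arXiv:1801.09828.

\bibitem{Lu} H. Luiro,
\emph{Continuity of the maximal operator in Sobolev spaces},
Proc. Amer. Math. Soc. \textbf{135} (2007), 243--251.

\bibitem{Ro} R. T. Rockafellar,
\emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
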